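\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarks}{Remarks}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal-order bounds for the normal approximation of the maximum
likelihood estimator in general state space models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum likelihood estimator (MLE) in a hidden Markov model is known to be
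consistent in great generality, but the classical proofs of its asymptotic
normality need a finite or essentially compact hidden state space. This paper
proves asymptotic normality for partially observed Markov chains on general
state spaces, under a drift condition and a local Doeblin condition. The
distance to the normal distribution is shown to be of order $n^{-1/2}$, both in
the Wasserstein metric and uniformly over convex sets, and this order is
optimal. No stability property of the filter is assumed. The results cover the
stochastic volatility model and count data driven by a latent autoregression.
The proof combines an exchange argument for two copies of the hidden path with
Stein's method.

\medskip
\noindent\emph{Keywords:} hidden Markov model; maximum likelihood estimator;
normal approximation; Stein's method; stochastic volatility
\end{abstract}

\section{Introduction}

This paper bounds the distance between the distribution of the maximum
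likelihood estimator (MLE) and the normal distribution when the data are one
component of a Markov chain whose other component is hidden. The parameter is a
vector, the hidden state space need not be compact, and neither the MLE nor the
likelihood needs a closed form. Anastasiou and Reinert \cite{AR} obtained bounds
for a scalar parameter and i.i.d.\ data, and named vector parameters and
dependent data as the next steps. For nonlinear state space models the
difficulty goes beyond the rate, because the normal limit itself has to be
established.

We use the following notation. The Markov chain $W_k=(X_k,Y_k)$, $k\ge1$, lives
on a product of two standard Borel spaces with a $\sigma$-finite reference
measure $\mu\otimes\nu$. Under $\PP_\theta$ it has initial density $\chi_\theta$
and transition density $p_\theta(w,w')$, with kernel $P_\theta$. We write
$Y_{a:b}=(Y_a,\dots,Y_b)$, and only $Y_{1:n}$ is observed. With $w_k=(x_k,Y_k)$,
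the likelihood and the log-likelihood are
\[
L_n(\theta)=\int\chi_\theta(w_1)\prod_{k=2}^np_\theta(w_{k-1},w_k)\,
\mu(dx_1)\cdots\mu(dx_n),\qquad l_n(\theta)=\log L_n(\theta).
\]
The parameter space $\Theta\subset\R^d$ is compact, the true value $\theta_0$ is
an interior point, and the MLE $\hat\theta_n$ is any measurable maximiser of
$l_n$ over $\Theta$. Derivatives $\nabla^j$ are taken in $\theta$ unless another
variable is indicated. Put
\[
\phi_1(\theta)=\log\chi_\theta(W_1),\qquad
\phi_k(\theta)=\log p_\theta(W_{k-1},W_k),\quad k\ge2 .
\]
The model is defined on an open set $O\supset\Theta$, and we assume the
following.
\begin{enumerate}
\item[(R1)] There are a measurable function $V\ge1$ and constants $0<\rho<1$ and
$V_0\ge1$ such that $P_\theta V\le\rho V+V_0$ and $\E_\theta V(W_1)\le V_0$ for
all $\theta\in O$.
\item[(R2)] For every sufficiently large $R$ there are $\delta\in(0,1/2)$ and
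probability densities $m_\theta$, vanishing outside $S=\{V\le R\}$, such that
\[
\delta\,m_\theta(w')\le p_\theta(w,w')\le\delta^{-1}m_\theta(w'),
\qquad w,w'\in S,\ \theta\in O .
\]
\item[(R3)] The sets $\{\chi_\theta>0\}$ and $\{p_\theta>0\}$ do not depend on
$\theta$. On these sets the densities are six times continuously differentiable
in $\theta$, and
\[
\sup_{\theta\in O}\sup_{k\ge1}\E_\theta|\nabla^j\phi_k(\theta)|^q<\infty,
\qquad 1\le j\le6,\ q\ge1 .
\]
\item[(R4)] For $\theta\in\Theta\setminus\{\theta_0\}$, the stationary laws of
the sequence $(Y_k)$ under $\theta$ and under $\theta_0$ are different.
\item[(R5)] The Fisher information
$I(\theta_0)=\lim_n n^{-1}\Cov_{\theta_0}(\nabla l_n(\theta_0))$ is nonsingular.
\end{enumerate}
The limit in (R5) exists by Proposition \ref{P:der}. By Harris's theorem, in the
quantitative form of Hairer and Mattingly \cite{HM}, (R1) and (R2) give a unique
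invariant law $\pi_\theta$ and constants, not depending on $\theta$, with
\begin{equation}\label{harris}
\|P_\theta^k(w,\cdot)-\pi_\theta\|_{TV}\le CV(w)e^{-ck},\qquad
\sup_k\E_\theta V(W_k)\le C .
\end{equation}
The initial law used in the likelihood may be wrong. The data are generated by a
law $\PP_*$ with transition density $p_{\theta_0}$ and initial density
$\varpi\chi_{\theta_0}$, where $\E_{\theta_0}\varpi(W_1)^\alpha<\infty$ for some
$\alpha>1$. Throughout, $C$ and $c$ are positive constants which may depend on
the model and on the order of the moments involved, but not on $n$ or on time
indices.

Bounds for the MLE with independent data can be found in
\cite{AR,A18,Pin,SZ}; see \cite{CYZ} for recent work on general nonlinear
statistics. Anastasiou \cite{A17} treats $m$-dependent data, and Herv\'e, Ledoux
and Patilea \cite{HLP} treat fully observed Markov chains. For hidden Markov
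models, asymptotic normality is due to Bickel, Ritov and Ryd\'en \cite{BRR98}
when the hidden state space is finite. Jensen and Petersen \cite{JP} and Douc,
Moulines and Ryd\'en \cite{DMR} allow a hidden transition density which is
bounded above and below on the whole space, a condition that fails even for a
Gaussian autoregression. An approach through iterated random functions, with
assumptions of a different kind, is developed in \cite{Fuh,FP}; see Jensen
\cite{Jen} for a discussion of \cite{Fuh}. Douc, Moulines, Olsson and van Handel
\cite{DMOH} removed the compactness restriction for consistency. We are not
aware of an earlier proof of asymptotic normality under conditions such as
(R1)--(R5), with or without a rate.

The classical proofs use that the filter forgets its initial condition at every
$\theta$ and for every sequence of observations. On a non-compact space such
uniformity is not available. Forgetting in weaker senses is known. Kleptsyna and
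Veretennikov \cite{KV} obtain rates in the mean for a class of chains observed
in additive noise, and Douc, Fort, Moulines and Priouret \cite{DFMP} obtain
rates under conditions which link the observation density to the dynamics. Both
papers use local Doeblin sets. Van Handel \cite{vH} proves a general result
without a rate.

Our argument has two parts. First, two independent draws from the conditional
law of the hidden path each have, together with the observations, the law of the
original chain. Hence each spends most of its time in $S$, so they are often in
$S$ together, and at such times their futures can be exchanged. This controls
the derivatives of $l_n$ at $\theta$, but only under $\PP_\theta$. Second, that
control turns out to be enough: the MLE lies where the likelihood ratio is not
small, and there the likelihood ratio transfers the estimates to
$\PP_{\theta_0}$.

For random vectors $F,G$ in $\R^d$ we use the distances
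\[
d_W(F,G)=\sup_{\|h\|_{\rm Lip}\le1}|\E h(F)-\E h(G)|,\qquad
d_C(F,G)=\sup_{A}|\PP(F\in A)-\PP(G\in A)|,
\]
where $A$ runs over the convex Borel sets. The first dominates the bounded
Wasserstein distance of \cite{AR}, and the second dominates the Kolmogorov
distance for every linear combination of the coordinates. We write $Z$ for a
standard normal vector in $\R^d$. If $F$ is a function of independent variables
$U_1,\dots,U_n$, then $F^i$ is obtained by replacing $U_i$ with an independent
copy $U_i'$, and $D_iF=F^i-F$. The tool that we take from Stein's method is the
next lemma, proved in the Appendix. It is a variant of bounds of Chatterjee
\cite{Cha} and of Kasprzak and Peccati \cite{KP}.

\begin{lemma}\label{L:stein}
Let $F=F(U_1,\dots,U_n)$ take values in $\R^d$, and suppose that
\[
|\E F|+|\Cov(F)-\Id|+\max_i\|D_iF\|_{12}
+\max_j\sum_{i\ne j}\|D_jD_iF\|_{12}\le\frac{K_0}{\sqrt n}.
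\]
Then $d_W(F,Z)+d_C(F,Z)\le C/\sqrt n$, where $C$ depends only on $d$ and $K_0$.
\end{lemma}

Section \ref{S:main} contains the main theorem and deduces it from two
propositions. Section \ref{S:ex} applies it to hidden Markov models and shows
that (R2) cannot be dropped. The first proposition, on the derivatives of the
log-likelihood, is proved in Section \ref{S:der}. The second, on the tails of
the MLE, is proved in Section \ref{S:tail}, where we also obtain the bias and
the mean squared error.

\section{The distance to normal for a partially observed chain}\label{S:main}

\begin{theorem}\label{T:main}
Assume \textup{(R1)--(R5)} and let
$T_n=\sqrt n\,I(\theta_0)^{1/2}(\hat\theta_n-\theta_0)$. Under $\PP_*$, for all
$n\ge1$,
\begin{equation}\label{main}
d_W(T_n,Z)+d_C(T_n,Z)\le\frac{C}{\sqrt n}.
\end{equation}
The bound on $d_C$ also holds for
$\tilde T_n=(-\nabla^2l_n(\hat\theta_n))^{1/2}(\hat\theta_n-\theta_0)$, which is
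defined as zero when the observed information is not positive definite.
\end{theorem}

In the first of the two propositions that we need, derivatives, expectations and
norms all refer to the same value of $\theta$.

\begin{proposition}\label{P:der}
Assume \textup{(R1)--(R3)}. Almost surely $l_n\in C^5(O)$. For each
$\theta\in O$, the chain can be realised under $\PP_\theta$ as a function of
independent variables $U_1=W_1,U_2,U_3,\dots$ in such a way that, for
$1\le j\le5$, $q\ge1$ and $i\ne i'$,
\begin{gather}
\|\nabla^jl_n\|_q\le Cn,\qquad
\|\nabla^jl_n-\E_\theta\nabla^jl_n\|_q\le C\sqrt n,\label{mom}\\
\|D_i\nabla^jl_n\|_q\le C,\qquad
\|D_{i'}D_i\nabla^jl_n\|_q\le Ce^{-c|i-i'|}.\label{diff}
\end{gather}
Moreover $\E_\theta\nabla l_n=0$, and there is a matrix $I(\theta)$ with
\begin{equation}\label{info}
\Cov_\theta(\nabla l_n)=-\E_\theta\nabla^2l_n=nI(\theta)+O(1).
\end{equation}
All constants are uniform in $\theta\in O$.
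\end{proposition}

\begin{proposition}\label{P:tail}
Assume \textup{(R1)--(R5)}. There is $c>0$ such that, for every $K$ and all
$r\ge0$,
\[
\PP_{\theta_0}\bigl(l_n(\theta)\ge l_n(\theta_0)\text{ for some }
\theta\in\Theta\text{ with }\sqrt n|\theta-\theta_0|\ge r\bigr)
\le C_K\bigl(e^{-cr^2}+n^{-K}\bigr).
\]
\end{proposition}

We shall also use Morrey's inequality. Applied to $e^{\lambda/q}\Phi$, it says
that for a closed ball $B\subset\R^d$, for $q>d$, and for $C^1$ functions
$\lambda$ (real valued) and $\Phi$ (vector valued),
\begin{equation}\label{morrey}
\sup_Be^{\lambda}|\Phi|^q\le C\int_Be^{\lambda}
\bigl(|\Phi|^q+|\nabla\lambda|^q|\Phi|^q+|\nabla\Phi|^q\bigr),
\end{equation}
with $C$ depending on $d$, $q$ and the radius. From now on
\[
\lambda(u)=l_n(\theta_0+u/\sqrt n)-l_n(\theta_0),
\]
and derivatives of $\lambda$ are taken in $u$. By (R3) the laws of $Y_{1:n}$ are
mutually equivalent, so that for functions $\Psi\ge0$ of $Y_{1:n}$,
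\begin{equation}\label{change}
\E_{\theta_0}\bigl[e^{\lambda(u)}\Psi\bigr]=\E_{\theta_0+u/\sqrt n}\Psi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\Theta$ is bounded, we may assume that $n$ is large.

\emph{Step 1: A good event.} Put $J=I(\theta_0)$ and
$G=n^{-1}\E_{\theta_0}\nabla^3l_n(\theta_0)$. Define $\Delta,H,H'$ and $\Phi$ by
\begin{gather*}
\nabla\lambda(0)=\Delta,\qquad \nabla^2\lambda(0)=-J+n^{-1/2}H,\\
\nabla^3\lambda(0)=n^{-1/2}G+n^{-1}H',\qquad \nabla^4\lambda(u)=n^{-1}\Phi(u).
\end{gather*}
By Proposition \ref{P:der}, $G$ is bounded and all moments of $\Delta,H,H'$
under $\PP_{\theta_0}$ are bounded. Fix $K$. Let $r=A\sqrt{\log n}$, where
$cA^2\ge K$ for the constant $c$ of Proposition \ref{P:tail}. Put
$A_1=2\|J\|A^2$ and take $q>d$ with $q\ge10(K+1+A_1)$. Let $\mathcal E$ be the
event on which
\begin{enumerate}
\item[(i)] $\lambda(u)<0$ whenever $|u|\ge r$ and $\theta_0+u/\sqrt n\in\Theta$;
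\item[(ii)] $|\Delta|+|H|+|H'|\le n^{1/10}$;
\item[(iii)] $e^{\lambda(u)}|\Phi(u)|^q\le n^{K+1}$ whenever $|u|\le r$.
\end{enumerate}
Cover $\{|u|\le r\}$ by $O(r^d)$ unit balls and apply \eqref{morrey} to each. By
\eqref{change}, the expectation of the integrand at $u$ is a moment under
$\PP_{\theta_0+u/\sqrt n}$ of $n^{-1/2}\nabla l_n$, $n^{-1}\nabla^4l_n$ and
$n^{-3/2}\nabla^5l_n$, evaluated at that same parameter. It is bounded by
Proposition \ref{P:der}. Hence
$\E_{\theta_0}\sup_{|u|\le r}e^{\lambda}|\Phi|^q\le Cr^d$. Markov's inequality
and Proposition \ref{P:tail} now give $\PP_{\theta_0}(\mathcal E^c)\le Cn^{-K}$,
and H\"older's inequality gives
\begin{equation}\label{bad}
\PP_*(\mathcal E^c)\le Cn^{-K(1-1/\alpha)} .
\end{equation}

\emph{Step 2: Removing the weight.} We work on $\mathcal E$. By (iii),
$|\Phi(u)|\le n^{1/10}$ at every point with $|u|\le r$ and
$\lambda(u)\ge-A_1\log n$. If $|u|\le r$ and this lower bound on $\lambda$ holds
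along the segment $[0,u]$, Taylor's formula and (ii) give
\begin{equation}\label{quad}
|\lambda(u)-\Delta\cdot u+\tfrac12u^\top Ju|\le1 .
\end{equation}
Suppose $\Delta\ne0$ and follow the ray in the direction $e=\Delta/|\Delta|$. As
long as \eqref{quad} applies,
$\lambda\ge-\frac12\|J\|r^2-1>-A_1\log n$. By continuity it therefore applies up
to $u=re$. There (i) yields $|\Delta|r-\frac12\|J\|r^2-1<0$, so that
$|\Delta|\le\|J\|r$. On an arbitrary ray, \eqref{quad} now gives
$\lambda\ge-\frac32\|J\|r^2-1>-A_1\log n$, and the same continuity argument
applies. We conclude that $|\Phi(u)|\le n^{1/10}$ for all $|u|\le r$.

\emph{Step 3: Expansion of the MLE.} On $\mathcal E$ the point
$\hat u=\sqrt n(\hat\theta_n-\theta_0)$ satisfies $|\hat u|<r$ by (i). It is
thus a stationary point of $\lambda$, and
\[
0=\Delta-J\hat u+n^{-1/2}\bigl(H\hat u+\tfrac12G[\hat u,\hat u]\bigr)
+O(n^{-9/10}r^3).
\]
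Put $v=J^{-1}\Delta=O(r)$. Then $\hat u-v=O(n^{-2/5}r^2)$, and substitution
gives
\begin{align*}
\hat u&=v+n^{-1/2}J^{-1}\bigl(Hv+\tfrac12G[v,v]\bigr)+O(n^{-4/5}r^3),\\
-\nabla^2\lambda(\hat u)&=J-n^{-1/2}\bigl(H+G[v]\bigr)+O(n^{-4/5}r^2).
\end{align*}
The matrix square root is smooth near $J$. Consequently, on $\mathcal E$, each
of $T_n$ and $\tilde T_n$ is within $Cn^{-3/4}$ of a vector of the form
\begin{equation}\label{F}
F=J^{-1/2}\Delta+n^{-1/2}Q(\Delta,H),
\end{equation}
where $Q$ is a quadratic map with bounded non-random coefficients.

\emph{Step 4: Normal approximation.} We check the hypothesis of Lemma
\ref{L:stein} for $F$, first under $\PP_{\theta_0}$. By \eqref{info}, $\E F$ and
$\Cov(F)-\Id$ are $O(n^{-1/2})$. By \eqref{diff}, the vector $\Xi=(\Delta,H)$
satisfies $\|D_i\Xi\|_q\le Cn^{-1/2}$ and
$\|D_jD_i\Xi\|_q\le Cn^{-1/2}e^{-c|i-j|}$ for every $q$. The product rule for
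differences and H\"older's inequality give
\[
\|D_iF\|_q\le Cn^{-1/2},\qquad
\|D_jD_iF\|_q\le Cn^{-1/2}e^{-c|i-j|}+Cn^{-3/2},
\]
as required.

Passing to $\PP_*$ changes only the laws of $U_1$ and $U_1'$, by the density
$\varpi(U_1)\varpi(U_1')\in L^\alpha$. The last two bounds persist by H\"older's
inequality. Also
$\E_*F-\E_{\theta_0}F=-\E_{\theta_0}[\varpi(U_1)D_1F]=O(n^{-1/2})$, and likewise
for $FF^\top$. Lemma \ref{L:stein} therefore bounds $d_W(F,Z)+d_C(F,Z)$ by
$Cn^{-1/2}$ under $\PP_*$.

Since $|T_n|\le C\sqrt n$, taking $K$ large in \eqref{bad} shows that
\begin{equation}\label{close}
\|T_n-F\|_{L^q(\PP_*)}\le Cn^{-3/4}\qquad\text{for every }q ,
\end{equation}
which gives the bound on $d_W$. For $d_C$, recall from
\cite[Corollary 3.2]{BR} that
\begin{equation}\label{shell}
\PP(\dist(Z,\partial A)\le t)\le C_d\,t\qquad\text{for all convex }A
\text{ and }t>0 .
\end{equation}
Compare $A$ with its outer and inner parallel sets at distance $Cn^{-3/4}$,
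which are convex. Then \eqref{bad}, \eqref{shell} and the bound on $d_C(F,Z)$
give the claims for $T_n$ and $\tilde T_n$.
\end{proof}

\begin{remark}
(1) The order in \eqref{main} is optimal for both distances. The assumptions
include i.i.d.\ Bernoulli observations, for which $T_n$ lives on a lattice with
span of order $n^{-1/2}$.

(2) The statistic $\tilde T_n$ involves no unknown quantity apart from
$\theta_0$. Taking $A$ to be a ball shows that the usual confidence ellipsoid,
based on the observed information, has coverage error $O(n^{-1/2})$.
\end{remark}

\section{Hidden Markov models}\label{S:ex}

In a hidden Markov model $p_\theta(w,w')=\bar p_\theta(x,x')g_\theta(x',y')$,
where $\bar p_\theta$ is the transition density of $(X_k)$ and
$g_\theta(x,\cdot)$ is the observation density. Conditions (R1) and (R2) then
reduce to conditions on the hidden chain alone.

\begin{corollary}\label{C:hmm}
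Let the hidden chain take values in a Euclidean space, with $\mu$ Lebesgue
measure, and let $O$ be bounded. Suppose that $\bar p_\theta(x,x')$ is positive
and jointly continuous for $\theta\in\overline O$, and that \textup{(R1)} holds
with a continuous function $V(x)$ tending to infinity. Then \textup{(R2)} holds
for every choice of $g_\theta$. Under \textup{(R3)--(R5)}, the conclusions of
Theorem \ref{T:main} hold.
\end{corollary}

\begin{proof}
For large $R$ the set $S_0=\{x:V(x)\le R\}$ is compact and has positive measure.
The density $\bar p_\theta$ is bounded above and away from zero on
$S_0\times S_0$, uniformly in $\theta$. Take
$m_\theta(x',y')=\one_{S_0}(x')g_\theta(x',y')/\mu(S_0)$.
\end{proof}

\subsection{Example: Stochastic volatility and Poisson counts}

Let $X_k=aX_{k-1}+\sigma\varepsilon_k$ be a stationary Gaussian autoregression,
with variance $\tau=\sigma^2/(1-a^2)$. Consider the two models
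\[
Y_k=\beta e^{X_k/2}\eta_k\qquad\text{and}\qquad
Y_k\mid X_k\sim\mathrm{Poisson}(\beta e^{X_k}),
\]
where the $\varepsilon_k$ and $\eta_k$ are independent standard normal
variables. Here $\theta=(a,\sigma,\beta)$, and $\Theta$ is any compact subset of
$(-1,1)\times(0,\infty)^2$ with $\theta_0$ in its interior.

\begin{corollary}
In both models \textup{(R1)--(R5)} hold. In particular, the MLE satisfies
\eqref{main}.
\end{corollary}

\begin{proof}
Take for $O$ a small neighbourhood of $\Theta$, and $V(x)=1+|x|$. Then (R1) is
immediate and Corollary \ref{C:hmm} gives (R2). The derivatives of $\phi_k$ are
polynomials with bounded coefficients in $X_{k-1},X_k$ and $\eta_k^2$ in the
first model, and in $X_{k-1},X_k,e^{X_k}$ and $Y_k$ in the second. This gives
(R3).

In the first model let $\psi_k=(B_k,B_k^2,B_kB_{k+1})$ with $B_k=\log Y_k^2$.
The mean, variance and first autocovariance of $B_k$ are $\log\beta^2$, $\tau$
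and $a\tau$, up to known additive constants. In the second model let
$\psi_k=(Y_k,Y_k(Y_k-1),Y_kY_{k+1})$, whose mean is
$(\beta e^{\tau/2},\beta^2e^{2\tau},\beta^2e^{\tau+a\tau})$. In either case
$M(\theta)=\E_\theta\psi_k$ is injective with invertible derivative, so (R4)
holds.

The sum $\Psi=\sum_{k<n}\psi_k$ has covariance matrix $O(n)$, by \eqref{harris}
and the finiteness of all moments. For a unit vector $e$, differentiation under
the integral gives
\[
(n-1)M'(\theta_0)e=\Cov_{\theta_0}\bigl(\Psi,e\cdot\nabla l_n(\theta_0)\bigr).
\]
By the Cauchy--Schwarz inequality,
$e^\top I(\theta_0)e\ge c|M'(\theta_0)e|^2>0$, which is (R5).
\end{proof}

\subsection{Example: Ergodicity alone is not enough}

The following model is in the spirit of Kaijser's example of an unstable filter
\cite{Kai}. Let $\xi_0,\xi_1,\dots$ be independent signs with mean $\theta$, and
let $N_k\sim\mathrm N(\theta,1)$ be independent of each other and of the signs.
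Take $X_k=\xi_k$, $Y_k=(\xi_{k-1}\xi_k,N_k)$, $\Theta=[-1/2,1/2]$ and
$\theta_0=0$. The chain forgets its starting point after two steps, and (R1),
(R3) and (R4) hold.

The observations determine the signs up to one global flip, so
\[
L_n(\theta)\propto\prod_{k=1}^ne^{-(N_k-\theta)^2/2}
\Bigl\{\prod_{k=0}^n(1+\theta\xi_k)+\prod_{k=0}^n(1-\theta\xi_k)\Bigr\}.
\]
It follows that
\[
l_n'(\theta)=\sum_{k=1}^n(N_k-\theta)
+\frac{\omega(\theta)\sum_{k=0}^n\xi_k-(n+1)\theta}{1-\theta^2},
\qquad|\omega(\theta)|\le1,\quad\omega(0)=0 .
\]
Thus $I(0)=1$ and (R5) holds. From $\hat\theta_nl_n'(\hat\theta_n)\ge0$ we get
\[
2n|\hat\theta_n|\le\Bigl|\sum_kN_k\Bigr|
+\Bigl|\sum_k\xi_k\Bigr|\Big/(1-\hat\theta_n^2).
\]
So $\sqrt n|\hat\theta_n|$ is asymptotically dominated by $(|Z_1|+|Z_2|)/2$,
with $Z_1,Z_2$ independent standard normal variables. This variable has second
moment $\frac12+\frac1\pi<1$, and hence $T_n$ does not converge to
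$\mathrm N(0,1)$. Condition (R2) therefore cannot be replaced by ergodicity, not
even by uniform ergodicity.

\section{Derivatives of the log-likelihood: The two-copy approach}\label{S:der}

In this section $\theta\in O$ is fixed and is dropped from the notation. The
constants depend only on those in (R1)--(R3), and on the order of the moments.

\subsection{Conditional correlations}

Put $V_1=V_0/(1-\rho)$ and $\omega=1+V_1$. Fix an integer $\ell$ and a level $R$
so large that (R2) applies and $\rho^\ell+V_1/R\le\omega^{-39}$. Let $S$,
$\delta$ and $m$ be as in (R2) for this $R$.

\begin{lemma}\label{L:occ}
Let $W$ and $\tilde W$ be two copies of the chain, with an arbitrary joint law,
and let $i<j$. With probability at least $1-Ce^{-c(j-i)}$, at least half of the
times $k\in(i,j]$ satisfy $W_{k-1},W_k,\tilde W_{k-1},\tilde W_k\in S$.
\end{lemma}

\begin{proof}
By (R1), $P^\ell V\le\rho^\ell V+V_1$, and hence
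$P^\ell V\le\omega^{1-40\cdot\one\{V>R\}}V$. Let $T$ count the visits of $W$ to
$S^c$ at the times $s,s+\ell,\dots,s+(N-1)\ell$. Iterating the last inequality,
\[
\E\,\omega^{40T-N}\le\E\bigl[\omega^{40T-N}V(W_{s+N\ell})\bigr]
\le\E V(W_s)\le C .
\]
Thus $\PP(T\ge N/20)\le C\omega^{-N}$. Split $[i,j]$ into $\ell$ arithmetic
progressions. Outside an event of probability $Ce^{-c(j-i)}$, each copy visits
$S^c$ at most $(j-i+1)/20$ times during $[i,j]$. Each visit excludes at most two
values of $k$, so at most $(j-i+1)/5\le(j-i)/2$ values are excluded.
\end{proof}

The next lemma is the key estimate. Its proof combines Nummelin's splitting
\cite{Num} with an exchange of two independent copies, a device used for Gibbs
measures by van den Berg \cite{vdB}. The closest results for filters are those
of \cite{KV,DFMP}.

\begin{lemma}\label{L:cov}
Let $a\le i\le j\le b$. Let $F$ be a function of $(X_{a:i},Y_{a:b})$ and $G$ a
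function of $(X_{j:b},Y_{a:b})$. For every $q\ge1$,
\[
\|\Cov(F,G\mid Y_{a:b})\|_q\le Ce^{-c(j-i)}\|F\|_{3q}\|G\|_{3q}.
\]
\end{lemma}

\begin{proof}
We may assume that $i<j$. Given $Y=Y_{a:b}$, let $\tilde X_{a:b}$ be an
independent copy of $X_{a:b}$. Put $\tilde W_k=(\tilde X_k,Y_k)$, and define
$\tilde F,\tilde G$ accordingly. Then $\tilde W_{a:b}$ has the same law as
$W_{a:b}$, and
\[
2\Cov(F,G\mid Y)=\E[(F-\tilde F)(G-\tilde G)\mid Y].
\]
Where $p(w,w')>0$, let $s(w,w')=\delta\one_S(w)m(w')/p(w,w')$. By (R2),
$0\le s\le1$, and $s\ge\delta^2$ on $S\times S$. Given both paths, mark the
times $k\in(i,j]$ independently, with probabilities
$s(W_{k-1},W_k)s(\tilde W_{k-1},\tilde W_k)$. Let $\tau$ be the first marked
time, with $\tau=\infty$ if there is none.

Consider the conditional density of the two paths given $Y$, restricted to the
event $\{\tau=k\}$. Its factors belonging to time $k$ are
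\[
\delta^2\one_S(w_{k-1})\one_S(\tilde w_{k-1})\,m(w_k)m(\tilde w_k).
\]
The density is therefore a function of the coordinates before time $k$,
multiplied by
\[
m(w_k)m(\tilde w_k)\prod_{l=k+1}^bp(w_{l-1},w_l)\,p(\tilde w_{l-1},\tilde w_l).
\]
It is invariant under exchanging $x_{k:b}$ with $\tilde x_{k:b}$. This exchange
preserves $F-\tilde F$ and changes the sign of $G-\tilde G$. Each event
$\{\tau=k\}$ thus contributes zero, and
\[
2\Cov(F,G\mid Y)=\E[(F-\tilde F)(G-\tilde G)\one\{\tau=\infty\}\mid Y].
\]
By Lemma \ref{L:occ},
$\PP(\tau=\infty)\le Ce^{-c(j-i)}+(1-\delta^4)^{(j-i)/2}$. The inequalities of
Jensen and H\"older complete the proof.
\end{proof}

\begin{lemma}\label{L:loc}
Let $F$ be a function of $W_{i:j}$, and let $[i,j]\subset[a,b]\subset[a',b']$.
For $q\ge2$,
\[
\|\E[F\mid Y_{a':b'}]-\E[F\mid Y_{a:b}]\|_q\le
C\bigl(e^{-c(i-a)}\one\{a'<a\}+e^{-c(b'\wedge b-j)}\one\{b'>b\}\bigr)\|F\|_{2q}.
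\]
\end{lemma}

\begin{proof}
Let $G=\E[F\mid Y_{a:b},X_b]-\E[F\mid Y_{a:b}]$. By the Markov property at time
$b$,
\[
\E[F\mid Y_{a:b'}]-\E[F\mid Y_{a:b}]=\E[G\mid Y_{a:b'}].
\]
Lemma \ref{L:cov} gives
$\E G^2=\E\Cov(F,G\mid Y_{a:b})\le Ce^{-c(b-j)}\|F\|_3^2$. Interpolating with
$\|G\|_{2q}\le2\|F\|_{2q}$, we get $\|G\|_q\le Ce^{-c(b-j)}\|F\|_{2q}$. The
passage from $[a,b']$ to $[a',b']$ is the same, with $X_a$ in place of $X_b$.
\end{proof}

\subsection{Proof of Proposition \ref{P:der}}

\emph{Step 1: Differentiation.} Let $l_n^c=\sum_{k\le n}\phi_k$ be the
log-likelihood of the complete data. Apply \eqref{morrey} on a closed ball
$B\subset O$, with $l_n^c$ in place of $\lambda$, with $q>\max(d,5)$, and with
$\Phi=(1,\nabla l_n^c,\dots,\nabla^5l_n^c)$. Integrate over $w_{1:n}$ and use
(R3). This shows that $\sup_B|\nabla^je^{l_n^c}|$ is integrable for $j\le5$.
Hence $l_n\in C^5(O)$ almost surely, and all marginal densities may be
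differentiated under the integral sign. In particular $\E\nabla l_n=0$ and
$\Cov(\nabla l_n)=-\E\nabla^2l_n$.

Now differentiate the identity
\[
l_n(\theta+h)-l_n(\theta)=
\log\E_\theta\bigl[e^{l_n^c(\theta+h)-l_n^c(\theta)}\mid Y_{1:n}\bigr]
\]
at $h=0$. As in Bickel, Ritov and Ryd\'en \cite{BRR02}, a partial derivative of
$l_n$ of order $j\le5$ is a sum, over the partitions of the $j$
differentiations, of conditional joint cumulants of the corresponding
derivatives of $l_n^c$. By multilinearity it is a sum of boundedly many
expressions
\begin{equation}\label{cum}
\sum_{k_1,\dots,k_b\le n}\kappa_{\mathbf k},\qquad
\kappa_{\mathbf k}=\operatorname{cum}(\zeta_{1,k_1},\dots,\zeta_{b,k_b}\mid Y_{1:n}),
\qquad b\le5,
\end{equation}
where $\zeta_{r,k}$ is a partial derivative of $\phi_k$.

\emph{Step 2: Size of the cumulants.} Let $s=\min_rk_r$ and $t=\max_rk_r$. A
joint cumulant is a fixed polynomial in the conditional expectations of products
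of its arguments. Split the arguments into two groups at the largest gap between
the $k_r$, which has length at least $(t-s)/4$. Replace each conditional
expectation by the product of the conditional expectations of its two parts. The
resulting polynomial is zero, since the joint cumulant of two independent groups
vanishes. By Lemma \ref{L:cov}, (R3) and H\"older's inequality,
\begin{equation}\label{size}
\|\kappa_{\mathbf k}\|_q\le Ce^{-c(t-s)} .
\end{equation}
Summation gives the first bound in \eqref{mom}.

\emph{Step 3: Independent innovations.} Let $U_1=W_1$, and for $k\ge2$ let $U_k$
be a pair of independent uniform variables. If $W_{k-1}\in S$ and the first of
the two is at most $\delta$, generate $W_k$ from $m$, using the second variable
alone. Otherwise generate $W_k$ from $(p(W_{k-1},\cdot)-\delta m)/(1-\delta)$ if
$W_{k-1}\in S$, and from $p(W_{k-1},\cdot)$ if not. This realises the chain.

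The paths $W$ and $W^i$ agree before time $i$ and use the same innovations after
time $i$. Each time that both are in $S$, they merge at the next step with
conditional probability at least $\delta$, and then they stay together. By Lemma
\ref{L:occ},
\begin{equation}\label{merge}
\PP(W_{a:n}\ne W^i_{a:n})\le Ce^{-c(a-i)},\qquad a>i .
\end{equation}

\emph{Step 4: Influence of one innovation.} We estimate the dependence measures
$\|D_i\kappa_{\mathbf k}\|_q$ of Wu \cite{Wu}. If $i>t$, replace $Y_{1:n}$ by
$Y_{1:i-1}$ in \eqref{cum}. By Lemma \ref{L:loc} this costs $Ce^{-c(i-t)}$ in
$L^q$, and the new variable does not depend on $U_i$. If $i<s-2$, replace
$Y_{1:n}$ by $Y_{a:n}$ with $a=\lceil(i+s-1)/2\rceil$. This costs
$Ce^{-c(s-i)}$. By \eqref{merge}, the new variable is affected by resampling
$U_i$ only with probability $Ce^{-c(s-i)}$. In all cases, therefore,
$\|D_i\kappa_{\mathbf k}\|_q\le Ce^{-c\dist(i,[s,t])}$. Taking the geometric
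mean of this bound and \eqref{size}, we obtain
\[
\|D_i\kappa_{\mathbf k}\|_q\le Ce^{-c\max_r|k_r-i|}.
\]
A second difference is a difference of two copies of either first difference, so
\[
\|D_{i'}D_i\kappa_{\mathbf k}\|_q
\le2\min\bigl(\|D_i\kappa_{\mathbf k}\|_q,\|D_{i'}\kappa_{\mathbf k}\|_q\bigr)
\le Ce^{-c|i-i'|-c\max_r|k_r-i|}.
\]
Summing over $\mathbf k$ proves \eqref{diff}.

The martingale differences of $\nabla^jl_n$ with respect to $U_1,U_2,\dots$ are
$-\E[D_i\nabla^jl_n\mid U_1,\dots,U_i]$, and so they are bounded in $L^q$.
Burkholder's inequality gives the second bound in \eqref{mom}. The remaining
equality in \eqref{info} is proved in the Appendix. \qed

\section{Tails and mean squared error of the MLE}\label{S:tail}

We follow the method of Ibragimov and Has'minskii \cite{IH}, which reduces tail
bounds for the MLE to bounds on the Hellinger affinity. As in \cite{DMOH}, the
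affinity is controlled through tests built from the ergodicity of the chain.
Write $\bar\PP_\theta$ for the law of the stationary chain.

\begin{lemma}\label{L:test}
Assume \textup{(R1)--(R5)}. For every $\theta\ne\theta_0$ in some neighbourhood
of $\Theta$ there are an integer $L\le C|\theta-\theta_0|^{-2}$ and a set $E$
such that
\[
\bar\PP_\theta(Y_{1:L}\in E)-\bar\PP_{\theta_0}(Y_{1:L}\in E)\ge c ,
\]
where $C$ and $c$ do not depend on $\theta$.
\end{lemma}

\begin{proof}
First let $\theta=\theta_0+he$, with $|e|=1$ and $h$ small. For integers
$a\le L$ let $f_\theta$ be the density of $Y_{a:L}$ under $\PP_\theta$. It is a
marginal of $L_L(\theta)$, so by Proposition \ref{P:der},
\[
\|\nabla^2f_\theta\|_{L^1}\le
\E_\theta\bigl(|\nabla^2l_L|+|\nabla l_L|^2\bigr)\le C_2L .
\]
At $\theta_0$ we have
$\nabla f_{\theta_0}/f_{\theta_0}=\sum_{k\le L}\E[\nabla\phi_k\mid Y_{a:L}]$. By
Lemma \ref{L:loc}, this differs from $\nabla l_L(\theta_0)$ by at most $Ca$ in
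$L^1(\PP_{\theta_0})$. By (R5), \eqref{mom} and the inequality
$\|\xi\|_1\ge\|\xi\|_2^3/\|\xi\|_4^2$, we have
$\E_{\theta_0}|e\cdot\nabla l_L(\theta_0)|\ge c_1\sqrt L$ for large $L$.
Taylor's formula gives
\[
\|f_\theta-f_{\theta_0}\|_{L^1}\ge h(c_1\sqrt L-Ca)-C_2h^2L ,
\]
with $c_1$ and $C_2$ independent of $a$.

Put $\kappa=c_1/(4C_2)$ and $L=\lceil\kappa^2/h^2\rceil$. By \eqref{harris} we
can fix $a$ so that every $f_\theta$ is within $c_1\kappa/8$ in $L^1$ of its
stationary counterpart. For $h$ less than some $h_0$, the right-hand side above
is at least $c_1\kappa/2$. The two stationary densities are then at least
$c_1\kappa/4$ apart, which proves the claim for $h<h_0$.

For fixed $L$, the stationary law of $Y_{1:L}$ is continuous in $\theta$ in
total variation. Indeed, by \eqref{harris} it is the uniform limit of the laws
of $Y_{k+1:k+L}$ under $\PP_\theta$, and these are continuous by Scheff\'e's
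lemma. By (R4), each point of the compact set
$\{\theta\in\Theta:|\theta-\theta_0|\ge h_0\}$ thus has a neighbourhood on which
a single triple $(L,E,c)$ works. A finite subcover completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tail}]
We may assume that $n$ is large. Let $\theta=\theta_0+u/\sqrt n$ be as in Lemma
\ref{L:test}, and fix $K'$. Divide the sample into $N=\lfloor n/(L+g)\rfloor$
blocks of length $L$, each preceded by a gap of length
$g=\lceil C'\log n\rceil$. Apply \eqref{harris} at the start of each gap. If
$C'$ is large enough, then under both parameters the joint law of the blocks is
within $Cn^{-K'}$ in total variation of a product of stationary laws.

Test $\theta_0$ against $\theta$ by counting the blocks that fall in $E$. By
Hoeffding's inequality, both error probabilities are at most
$e^{-cN}+Cn^{-K'}$, and $N+1\ge c\min(|u|^2,n/g)$. The Hellinger affinity is at
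most the sum of the square roots of the two error probabilities. Therefore
\begin{equation}\label{hell}
\E_{\theta_0}e^{\lambda(u)/2}\le C\bigl(e^{-c|u|^2}+n^{-K'/2}\bigr),
\end{equation}
with $c$ independent of $K'$.

Let $B$ be a unit ball whose centre $u_B$ satisfies
$\theta_0+u_B/\sqrt n\in\Theta$. Apply \eqref{morrey} with $\lambda/2$ in place
of $\lambda$, $\Phi=1$ and $q=d+1$. Writing $\Psi=1+|\nabla\lambda|^q$ and using
the Cauchy--Schwarz inequality twice,
\[
\PP_{\theta_0}\Bigl(\sup_B\lambda\ge0\Bigr)
\le C\int_B\E_{\theta_0}\bigl[e^{\lambda/2}\Psi\bigr]
\le C\int_B\bigl(\E_{\theta_0}e^{\lambda/2}\bigr)^{1/2}
\bigl(\E_{\theta_0}[e^{\lambda}\Psi^4]\bigr)^{1/4}.
\]
The last factor is bounded, by \eqref{change} and Proposition \ref{P:der}. By
\eqref{hell}, the probability is at most $C(e^{-c|u_B|^2}+n^{-K'/4})$.

Finally, cover the set $\{u:|u|\ge r,\ \theta_0+u/\sqrt n\in\Theta\}$ by the
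unit balls centred at a maximal $1$-separated subset. There are $O(n^{d/2})$ of
them. Sum the bounds and take $K'=4K+2d$.
\end{proof}

\begin{corollary}
Assume \textup{(R1)--(R5)}. All moments of $\sqrt n(\hat\theta_n-\theta_0)$ are
bounded under $\PP_*$, and
\[
\E_*\hat\theta_n-\theta_0=O(n^{-1}),\qquad
\E_*\bigl[(\hat\theta_n-\theta_0)(\hat\theta_n-\theta_0)^\top\bigr]
=n^{-1}I(\theta_0)^{-1}+O(n^{-3/2}).
\]
\end{corollary}

\begin{proof}
The vector $F$ in \eqref{F} has bounded moments, mean $O(n^{-1/2})$ and
covariance matrix $\Id+O(n^{-1/2})$ under $\PP_*$. Now use \eqref{close}.
\end{proof}

\begin{remarks}
Unlike the bounds in \cite{AR}, ours have constants that are not given in closed
form. The proof also relies on the transition density being correctly specified,
because the two-copy argument works only at the parameter which generates the
data. Misspecified dynamics, parameters on the boundary of $\Theta$, and chains
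for which a condition like (R2) holds only after several steps are not treated
here.
\end{remarks}

\section*{Appendix: Remaining proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{L:stein}]
The smoothing and the recursion below follow G\"otze \cite{Got}. The use of an
$L^2$ bound on the second derivative is taken from Schulte and Yukich \cite{SY}.

\emph{Step 1: An approximate Stein identity.} Let
$M_i=-\E[D_iF\mid U_1,\dots,U_i]$. These are the martingale differences of $F$,
so $F-\E F=\sum_iM_i$. Define
\begin{gather*}
\Gamma_2=-\sum_iM_i\otimes D_iF,\qquad
\Gamma_3=-\frac12\sum_iM_i\otimes(D_iF)^{\otimes2},\\
\Gamma_4=\sum_i|M_i||D_iF|^3(1+\sqrt n|D_iF|)^2 .
\end{gather*}
Then $\E\Gamma_2=\Cov(F)$, and we claim that
\begin{equation}\label{gam}
|\E\Gamma_k|\le Cn^{1-k/2},\qquad
\|\Gamma_k-\E\Gamma_k\|_2\le Cn^{(1-k)/2},\qquad k=2,3,4.
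\end{equation}
Indeed, $n^{k/2}\Gamma_k=\sum_i\psi(\sqrt nM_i,\sqrt nD_iF)$, where $\psi$ grows
at most like a polynomial of degree six and its local Lipschitz constant at most
like one of degree five. This gives the first bound. Resampling $U_j'$ affects
only the $j$th term. For $i\ne j$, resampling $U_j$ changes $M_i$ and $D_iF$ by
at most $\|D_jD_iF\|_{12}$ in $L^{12}$. By the hypothesis and H\"older's
inequality, each resampling changes the sum by $O(1)$ in $L^2$. The Efron--Stein
inequality gives the second bound.

Let $f$ have bounded derivatives of orders one to four. Since $F^i$ does not
involve $U_i$, we have $\E[M_i\cdot\nabla f(F^i)]=0$. Expanding $\nabla f(F^i)$
about $F$ yields
\begin{gather}
\E[(F-\E F)\cdot\nabla f(F)]=\E\langle\Gamma_2,\nabla^2f(F)\rangle
+\E\langle\Gamma_3,\nabla^3f(F)\rangle+\mathcal R,\label{id}\\
|\mathcal R|\le\sum_i\E\Bigl[|M_i||D_iF|^3\sup_{|v|\le|D_iF|}|\nabla^4f(F+v)|\Bigr].
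\nonumber
\end{gather}

\emph{Step 2: The Stein equation.} Put $\sigma_s^2=1-e^{-2s}$ and
$h_s(x)=\E h(e^{-s}x+\sigma_sZ)$. Let $\varepsilon=C_0/\sqrt n$, where
$C_0\ge1$ is chosen below, and let $t=\varepsilon^2$. We may assume that
$\varepsilon<1/2$. The constants denoted by $C$ do not depend on $C_0$.

The function $f=-\int_t^\infty(h_s-\E h(Z))\,ds$ solves
$\operatorname{tr}\nabla^2f-x\cdot\nabla f=h_t-\E h(Z)$. With $\mathrm{He}_k$
the $k$th Hermite tensor,
\begin{equation}\label{herm}
\nabla^kh_s(x)=e^{-ks}\sigma_s^{-k}\,
\E\bigl[h(e^{-s}x+\sigma_sZ)\mathrm{He}_k(Z)\bigr].
\end{equation}
If $h$ is an indicator or is $1$-Lipschitz, then $\|\nabla f\|_\infty\le C$.
Also $|\E\nabla^3f(Z)|\le C$, because
$\E\nabla^3h_s(Z)=e^{-3s}\E[h(Z)\mathrm{He}_3(Z)]$. Hence \eqref{gam} and
\eqref{id} give
\begin{equation}\label{master}
\begin{split}
|\E h_t(F)-\E h(Z)|\le{}&\frac{C}{\sqrt n}\Bigl(1+\|\nabla^2f(F)\|_2
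+|\E\nabla^3f(F)-\E\nabla^3f(Z)|\Bigr)\\
&+\frac Cn\|\nabla^3f\|_\infty+|\mathcal R| .
\end{split}
\end{equation}

\emph{Step 3: Lipschitz functions.} In this case \eqref{herm} gives
$\|\nabla^kh_s\|_\infty\le Ce^{-ks}\sigma_s^{1-k}$. The derivatives of $f$ of
orders two, three and four are thus bounded by $C$, $C\log n$ and
$C/\varepsilon$. Moreover $|\E h(F)-\E h_t(F)|\le C\varepsilon$. By
\eqref{master},
\[
d_W(F,Z)\le C\varepsilon+\frac{C}{\sqrt n}+\frac{C\,d_W(F,Z)}{\sqrt n\,\varepsilon}.
\]
Taking $C_0$ large proves the first assertion.

\emph{Step 4: Convex sets.} Write $\mathfrak d=d_C(F,Z)$ and $h=\one_A$. The
smoothing inequality \cite[Lemma 2.11]{Got} states that
\[
\mathfrak d\le C\sup_A|\E h_t(F)-\E h(Z)|+C\varepsilon .
\]
Let $b_s(x)=(1+\dist(e^{-s}x,\partial A)/\sigma_s)^{-2}$. Subtracting the
constant $h(e^{-s}x)$ inside the expectation in \eqref{herm} shows that
$|\nabla^kh_s|\le Ce^{-ks}\sigma_s^{-k}b_s$. A neighbourhood of the boundary of
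a convex set is a difference of two convex sets, so \eqref{shell} gives
$\E b_s(F)\le C(e^s\sigma_s+\mathfrak d)$. Integrating over $s\ge t$, and using
$b_s\le1$,
\[
\|\nabla^2f(F)\|_2\le C(1+\sqrt{\mathfrak d}\log n),\qquad
\|\nabla^3f\|_\infty\le C/\varepsilon .
\]
For each fixed $z$, the function $x\mapsto h(e^{-s}x+\sigma_sz)$ is the
indicator of a convex set. By \eqref{herm}, therefore,
$|\E\nabla^3f(F)-\E\nabla^3f(Z)|\le C\mathfrak d/\varepsilon$.

For the remainder, put $b=\int_t^\infty e^{-4s}\sigma_s^{-4}b_s\,ds$. Then
$\|b\|_\infty\le C\varepsilon^{-2}$ and
$\E b(F)\le C(\varepsilon^{-1}+\mathfrak d\varepsilon^{-2})$. Since
$b_s(x+v)\le(1+|v|/\sigma_s)^2b_s(x)$ and $\sigma_s\ge cn^{-1/2}$, we obtain
from \eqref{gam} that
\[
|\mathcal R|\le C\E[\Gamma_4b(F)]
\le\frac Cn\Bigl(\frac1\varepsilon+\frac{\mathfrak d}{\varepsilon^2}\Bigr)
+\frac{C}{n^{3/2}\varepsilon^2}.
\]
Collecting the terms in \eqref{master},
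\[
\mathfrak d\le\frac{CC_0}{\sqrt n}+\frac{C\sqrt{\mathfrak d}\log n}{\sqrt n}
+\frac{C\mathfrak d}{C_0}.
\]
The middle term is at most $\mathfrak d/4+C(\log n)^2/n$. Taking $C_0$ large
completes the proof.
\end{proof}

\begin{proof}[Proof of the second equality in \eqref{info}]
The cumulant formula of order two reads
\[
\E\nabla^2l_n=\sum_{k\le n}\E\nabla^2\phi_k+\sum_{k,k'\le n}\gamma_n(k,k'),
\qquad\gamma_n(k,k')=\E\Cov(\nabla\phi_k,\nabla\phi_{k'}\mid Y_{1:n}).
\]
By \eqref{harris} and (R3), $\E\nabla^2\phi_k$ converges exponentially fast. By
Fatou's lemma, the moment bounds of (R3) for $k\ge2$ also hold for the
stationary chain.

For $h,m\ge0$, let $\gamma^m(k,k+h)$ be defined in the same way as
$\gamma_n(k,k+h)$, but conditioning only on $Y_{k-1-m:k+h+m}$. Let
$\bar\gamma^m(h)$ be its value for the stationary chain. By Lemma \ref{L:loc},
enlarging the window changes $\gamma^m$ by $O(e^{-cm})$.

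We next compare $\gamma^m$ with $\bar\gamma^m$. For real $F$ we have
$\E\Var(F\mid Y)=\inf_\psi\E(F-\psi(Y))^2$. If $|F|\le M$, a change of size
$\epsilon$ in total variation in the law of $(F,Y)$ alters this quantity by
$O(M^2\epsilon)$. If $\|F\|_4$ is bounded, truncating $F$ at level $M$ alters it
by $O(1/M)$. Taking $M=\epsilon^{-1/3}$, and using polarisation and
\eqref{harris}, we get
\[
\gamma^m(k,k+h)=\bar\gamma^m(h)+O(e^{-c(k-m)}),
\]
uniformly in $h$ and $m$.

Letting $k\to\infty$ shows that $\bar\gamma^m(h)=\bar\gamma(h)+O(e^{-cm})$ for
some limit $\bar\gamma(h)$. Choosing $m$ close to $\min(k/2,n-k-h)$ gives
\[
\gamma_n(k,k+h)=\bar\gamma(h)+O(e^{-c\min(k,\,n-k-h)}).
\]
Both $\gamma_n(k,k+h)$ and $\bar\gamma(h)$ are $O(e^{-ch})$, by Lemma
\ref{L:cov}. The differences between them are thus summable over $k$ and $h$,
uniformly in $n$. The terms with $k'<k$ are the transposes of those with $k'>k$.
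Hence $\E\nabla^2l_n$ equals $n$ times a fixed matrix, up to $O(1)$, and we call
that matrix $-I(\theta)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A17} Anastasiou, A. (2017). Bounds for the normal approximation of the
maximum likelihood estimator from $m$-dependent random variables.
\emph{Statist. Probab. Lett.} \textbf{129} 171--181.
\bibitem{A18} Anastasiou, A. (2018). Assessing the multivariate normal
approximation of the maximum likelihood estimator from high-dimensional,
heterogeneous data. \emph{Electron. J. Stat.} \textbf{12} 3794--3828.
\bibitem{AR} Anastasiou, A. and Reinert, G. (2017). Bounds for the normal
approximation of the maximum likelihood estimator. \emph{Bernoulli} \textbf{23}
191--218.
\bibitem{BR} Bhattacharya, R.N. and Ranga Rao, R. (1976). \emph{Normal
Approximation and Asymptotic Expansions}. New York: Wiley.
\bibitem{BRR98} Bickel, P.J., Ritov, Y. and Ryd\'en, T. (1998). Asymptotic
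normality of the maximum-likelihood estimator for general hidden Markov models.
\emph{Ann. Statist.} \textbf{26} 1614--1635.
\bibitem{BRR02} Bickel, P.J., Ritov, Y. and Ryd\'en, T. (2002). Hidden Markov
model likelihoods and their derivatives behave like i.i.d.\ ones. \emph{Ann.
Inst. Henri Poincar\'e Probab. Stat.} \textbf{38} 825--846.
\bibitem{CYZ} Cai, Z.-J., Yang, J.-C. and Zhang, Z.-S. (2026). Improved
Berry--Esseen bounds for multivariate nonlinear statistics in convex distance.
arXiv:2610.10022.
\bibitem{Cha} Chatterjee, S. (2008). A new method of normal approximation.
\emph{Ann. Probab.} \textbf{36} 1584--1610.
\bibitem{DFMP} Douc, R., Fort, G., Moulines, E. and Priouret, P. (2009).
Forgetting the initial distribution for hidden Markov models. \emph{Stochastic
Process. Appl.} \textbf{119} 1235--1256.
\bibitem{DMOH} Douc, R., Moulines, E., Olsson, J. and van Handel, R. (2011).
Consistency of the maximum likelihood estimator for general hidden Markov
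models. \emph{Ann. Statist.} \textbf{39} 474--513.
\bibitem{DMR} Douc, R., Moulines, E. and Ryd\'en, T. (2004). Asymptotic
properties of the maximum likelihood estimator in autoregressive models with
Markov regime. \emph{Ann. Statist.} \textbf{32} 2254--2304.
\bibitem{Fuh} Fuh, C.-D. (2006). Efficient likelihood estimation in state space
models. \emph{Ann. Statist.} \textbf{34} 2026--2068.
\bibitem{FP} Fuh, C.-D. and Pang, T. (2024). Asymptotic behavior of the maximum
likelihood estimator for general Markov switching models. \emph{Statist. Sinica}
\textbf{34}.
\bibitem{Got} G\"otze, F. (1991). On the rate of convergence in the multivariate
CLT. \emph{Ann. Probab.} \textbf{19} 724--739.
\bibitem{HM} Hairer, M. and Mattingly, J.C. (2011). Yet another look at Harris'
ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis,
Random Fields and Applications VI} 109--117. Basel: Birkh\"auser.
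\bibitem{HLP} Herv\'e, L., Ledoux, J. and Patilea, V. (2012). A uniform
Berry--Esseen theorem on $M$-estimators for geometrically ergodic Markov chains.
\emph{Bernoulli} \textbf{18} 703--734.
\bibitem{IH} Ibragimov, I.A. and Has'minskii, R.Z. (1981). \emph{Statistical
Estimation: Asymptotic Theory}. New York: Springer.
\bibitem{Jen} Jensen, J.L. (2010). On some problems in the article ``Efficient
likelihood estimation in state space models''. \emph{Ann. Statist.} \textbf{38}
1279--1281.
\bibitem{JP} Jensen, J.L. and Petersen, N.V. (1999). Asymptotic normality of the
maximum likelihood estimator in state space models. \emph{Ann. Statist.}
\textbf{27} 514--535.
\bibitem{Kai} Kaijser, T. (1975). A limit theorem for partially observed Markov
chains. \emph{Ann. Probab.} \textbf{3} 677--696.
\bibitem{KP} Kasprzak, M.J. and Peccati, G. (2023). Vector-valued statistics of
binomial processes: Berry--Esseen bounds in the convex distance. \emph{Ann.
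Appl. Probab.} \textbf{33} 3449--3492.
\bibitem{KV} Kleptsyna, M.L. and Veretennikov, A.Yu. (2008). On discrete time
ergodic filters with wrong initial data. \emph{Probab. Theory Related Fields}
\textbf{141} 411--444.
\bibitem{Num} Nummelin, E. (1978). A splitting technique for Harris recurrent
Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{43} 309--318.
\bibitem{Pin} Pinelis, I. (2017). Optimal-order uniform and nonuniform bounds on
the rate of convergence to normality for maximum likelihood estimators.
\emph{Electron. J. Stat.} \textbf{11} 1160--1179.
\bibitem{SY} Schulte, M. and Yukich, J.E. (2019). Multivariate second order
Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.}
\textbf{24}.
\bibitem{SZ} Shao, Q.-M. and Zhang, Z.-S. (2022). Berry--Esseen bounds for
multivariate nonlinear statistics with applications to M-estimators and
stochastic gradient descent algorithms. \emph{Bernoulli} \textbf{28} 1548--1576.
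\bibitem{vdB} van den Berg, J. (1993). A uniqueness condition for Gibbs
measures, with application to the 2-dimensional Ising antiferromagnet.
\emph{Comm. Math. Phys.} \textbf{152} 161--166.
\bibitem{vH} van Handel, R. (2009). The stability of conditional Markov
processes and Markov chains in random environments. \emph{Ann. Probab.}
\textbf{37} 1876--1925.
\bibitem{Wu} Wu, W.B. (2005). Nonlinear system theory: Another look at
dependence. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.
\end{thebibliography}

\end{document}
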